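\documentclass[prc,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{On Radiative and Recoil Corrections to the Bound-State
$\beta^-$--Decay of the Neutron}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the bound-state $\beta^-$--decay of the neutron with recoil,
weak magnetism, emission of a real photon, and virtual QED corrections
through order $\alpha^2$. The two-loop coefficient is derived in closed form
from the threshold limit of the recently computed continuum electron
spectrum. The branching ratio is $R_{b/c}=4.0725(4)\times10^{-6}$, where the
error is an estimate of omitted orders. It replaces the values near
$3.9\times10^{-6}$ quoted in the latest calculations. For the radiative
channel $n\to{\rm H}+\tilde\nu_e+\gamma$ we obtain in closed form the joint
distribution of the spin state and the momentum of hydrogen, for any neutron
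polarisation. The corrections raise the probability of the hyperfine state
$F=1$ by $4\,\%$ and lower its angular asymmetry from $1/3$ to $0.296$. We
show that the state $F=1$, $M_F=-1$, proposed as a null test of right-handed
currents, is produced in the Standard Model with probability
$2.59(3)\times10^{-4}$. This background falls only linearly with the width of
a momentum window around the two-body line, and there it has the angular
distribution of the right-handed signal.
\end{abstract}

\maketitle

\section{Introduction}

The bound-state decay $n\to{\rm H}+\tilde\nu_e$ has been studied
theoretically for a long time \cite{Early,Song}, and an experiment to detect
it has been proposed \cite{Schott}. Faber {\it et al.} \cite{Faber} gave its
hyperfine probabilities and angular distributions with scalar and tensor
couplings. For the ratio of the bound-state and continuum-state rates they
found $R_{b/c}=3.92\times10^{-6}$, with radiative corrections in the
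denominator only. Ivanov {\it et al.} \cite{Ivanov} added the one-loop
virtual correction to the numerator and quoted $3.905\times10^{-6}$. To our
knowledge this is the most complete calculation so far. It omits real
photons, the reduced mass, recoil and weak magnetism in the bound-state
amplitude, and terms of order $\alpha^2$. Both calculations give zero for the
spin state with $M_F=-1$ along the hydrogen momentum. The observation of that
state, once atomic cascades are suppressed, has been proposed as an
unambiguous signal of right-handed currents \cite{Byrne,Schott,Dubbers}.

The theory of the continuum-state decay is much further advanced. Its
long-distance corrections are now known through order $\alpha^2$ with the
full dependence on the electron mass \cite{VG,Cao,Crosas}.

In this paper we bring the two-body decay to the same order and add the
radiative channel. The two-loop integrals are those of \cite{Cao,Crosas}. We
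transfer them to bound states by threshold matching in non-relativistic QED
\cite{NRQED}, the method used for quarkonium in \cite{Onium}. The photon
spectrum and its circular polarisation are the crossed versions of classic
results on electron capture \cite{Capture}, whose order-$\alpha$ corrections
are treated in \cite{Kurylov}. That bremsstrahlung can populate a ``wrong''
helicity is known for fast fermions \cite{Falk}. The new results are the
corrected helicity amplitudes (Table I), the rate Eq.~(\ref{rate}), the
spin-resolved recoil spectrum Eq.~(\ref{pop}), and their consequences. The
Appendices contain the expansions and integrals.

\section{$V-A$ weak interactions and continuum-state decay rate}

We write the low-energy Hamiltonian as
\begin{equation}
{\cal H}_W=\frac{G_F}{\sqrt2}\,V_{ud}\,C(\mu)\,J_\nu\,
[\bar\psi_e\gamma^\nu(1-\gamma^5)\psi_{\nu_e}].
\end{equation}
The coefficient $C(\mu)$ contains the electroweak and hadronic radiative
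corrections in the $\overline{\rm MS}$ scheme. For a neutron at rest and a
proton of momentum $\vec P$, the nucleon current to first order in $1/M$ is
\begin{equation}\label{current}
J^0=1-g\,\frac{\vec\tau\cdot\vec P}{2M},\qquad
\vec J=-g\,\vec\tau+\frac{\vec P+i\mu_V\,\vec\tau\times\vec P}{2M}.
\end{equation}
The Pauli matrices $\vec\tau$ act on the nucleon spin, and $\vec\sigma$ will
act on the lepton spin. We use the measured axial coupling
$g\equiv g_A=1.2754(13)$, the isovector magnetic moment $\mu_V=4.7059$, the
mean nucleon mass $M=938.92\,{\rm MeV}$, the electron mass
$m=0.51099895\,{\rm MeV}$ and $\Delta=m_n-m_p=1.2933325\,{\rm MeV}$
\cite{PDG}. The usual correlation coefficients are
\begin{equation}
a=\frac{1-g^2}{1+3g^2}=-0.10657,\quad
A=\frac{2g(1-g)}{1+3g^2}=-0.11947,\quad
B=\frac{2g(1+g)}{1+3g^2}=0.98710 .
\end{equation}
They obey $a+B=1+A=(1+g)^2/(1+3g^2)$.

The continuum-state decay rate is
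\begin{equation}\label{cont}
\lambda_c=(1+3g^2)\,\frac{G_F^2|V_{ud}|^2m^5}{2\pi^3}\,C^2(\mu)f(\mu),\qquad
f(\Delta)=f_0\,(1+\delta_{\rm st}+\delta_{\rm rec}).
\end{equation}
With $x_0=\Delta/m$ the uncorrected Fermi integral is
\begin{equation}
f_0=\frac{2x_0^4-9x_0^2-8}{60}\sqrt{x_0^2-1}+\frac{x_0}{4}\,
{\rm arcosh}\,x_0=1.636099 .
\end{equation}
The QED correction for static nucleons at $\mu=\Delta$ is
$\delta_{\rm st}=29.199(1)\times10^{-3}$ \cite{Cao}. The recoil correction,
including its Coulomb-enhanced part, is
$\delta_{\rm rec}=-(2.06+0.08)\times10^{-3}$ \cite{VG}. Hence
$f(\Delta)=1.68037$.

It is convenient to work at $\mu=m$. The evolution equation is \cite{Crosas}
\begin{equation}
\frac{d\ln C}{d\ln\mu}=-\frac34\,\frac{\bar\alpha}{\pi}
+\Big(\frac{35}{96}-\frac{\pi^2}{6}\Big)\frac{\bar\alpha^2}{\pi^2},\qquad
\bar\alpha=\alpha\Big(1+\frac{2\alpha}{3\pi}\ln\frac{\mu}{m}\Big).
\end{equation}
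With $\ell=\ln x_0=0.92861$ it gives
\begin{equation}
\ln\frac{C^2(m)}{C^2(\Delta)}=\frac{3\alpha}{2\pi}\,\ell+\frac{\alpha^2}{\pi^2}
\Big[\frac{\ell^2}{2}+\Big(\frac{\pi^2}{3}-\frac{35}{48}\Big)\ell\Big]
=3.2506\times10^{-3}.
\end{equation}
Since $C^2f$ does not depend on $\mu$, we have $f(m)=1.67492$.

\section{Helicity amplitudes with recoil and weak magnetism}

In the decay into the $n$th shell the antineutrino has the energy
\begin{equation}
Q_n=Q+\frac{\alpha^2m}{2n^2},\qquad
Q=\frac{m_n^2-(m_p+m)^2}{2m_n}=0.782008\,{\rm MeV}.
\end{equation}
We quantise all spins along the direction $\vec e_z$ of the hydrogen
momentum. The two-component spinor $\chi$ of the antineutrino field then has
$\sigma_z=+1$.

Terms linear in the relative momentum of the electron and the proton vanish
in $s$--states. Both particles may therefore be given the velocity of the
atom, $2r\,\vec e_z$, where $r=Q/2M=4.164\times10^{-4}$. The left-handed
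component of the electron spinor is $\sqrt m\,(1-r\sigma_z)\varphi_e$, and the
lepton current is proportional to
$\varphi_e^\dagger(1-r\sigma_z)(1,-\vec\sigma)\chi$. Contracting it with
Eq.~(\ref{current}), we find that the amplitude is proportional to
$\psi^*_{ns}(0)$ times the matrix element of
\begin{equation}\label{O}
{\cal O}=(1-r\sigma_z)\Big[1-g\,\vec\sigma\cdot\vec\tau
+r\big(\sigma_z-g\tau_z+i\mu_V(\vec\tau\times\vec e_z)\cdot\vec\sigma\big)\Big].
\end{equation}
We list the lepton spin first. Then
$\vec\sigma\cdot\vec\tau\,|\!\uparrow\downarrow\rangle
=2|\!\downarrow\uparrow\rangle-|\!\uparrow\downarrow\rangle$. The operator
$i(\vec\tau\times\vec e_z)\cdot\vec\sigma$ maps
$|\!\uparrow\downarrow\rangle$ to $2|\!\downarrow\uparrow\rangle$ and
annihilates $|\!\uparrow\uparrow\rangle$. To first order in $r$ this gives the
amplitudes in Table I, with
\begin{equation}
g'=g-r(\mu_V-g)=1.27397 .
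\end{equation}
Recoil cancels in two of the three non-zero amplitudes.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
state & neutron & electron & proton & amplitude &
$W_i$, leading order & $W_i$, corrected\\ \hline
1 & $\downarrow$ & $\uparrow$ & $\downarrow$ & $1+g$ & 0.44026 & 0.44066\\
2 & $\downarrow$ & $\downarrow$ & $\uparrow$ & $-2g'$ & 0.55329 & 0.55255\\
3 & $\uparrow$ & $\uparrow$ & $\uparrow$ & $1-g$ & 0.00645 & 0.00652\\
4 & -- & $\downarrow$ & $\downarrow$ & $0$ & 0 & 0.00026\\ \hline
\end{tabular}
\caption{Two-body helicity amplitudes, and populations for unpolarised
neutrons at $g=1.2754$. The last column includes recoil and the radiative
channel of Sec.~V.}
\end{table}

The spin-averaged square of the amplitude is
\begin{equation}
N=1+g^2+2g'^2=1+3g^2-4gr(\mu_V-g)+O(r^2).
\end{equation}
As a check, the term in $\mu_V$ equals $-2g\mu_VQ/M$. This is the known
weak-magnetism correction to the continuum spectrum \cite{Wilkinson} at
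$E_e=m$. The two-body phase space supplies the factor $Q_n^2(1-Q/m_n)$, and
$|\psi_{ns}(0)|^2=(\alpha m_r)^3/\pi n^3$ with $m_r=mm_p/(m+m_p)$.

\section{Virtual corrections through order $\alpha^2$}

In this section the nucleons are static. The electron has velocity
$v\sim\alpha$, so momenta of order $m$ can be integrated out \cite{NRQED}.
The resulting contributions are of three kinds.

(i) The production operator without derivatives acquires a coefficient that
is a series in $\alpha$ and does not depend on the atomic state. It does not
depend on the spins either. The spin of a static proton decouples from
photons, so hard loops multiply the electron spinor by a combination of $1$
and $\gamma^0$. For an electron at rest this is a number.

(ii) Production operators with derivatives and relativistic terms in the
Hamiltonian contribute at relative order $v^2$. Their tree-level coefficients
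are those of the Dirac--Coulomb problem. Loop corrections to these
coefficients, such as the anomalous magnetic moment and the local Uehling
term, enter at order $\alpha^3$.

(iii) Photons much softer than $m$ couple to the neutral pair through its
dipole moment. They enter at order $\alpha v^2\sim\alpha^3$, up to logarithms.

Through order $\alpha^2$, therefore, the non-radiative rate into any bound or
slow continuum state is the Dirac--Coulomb rate times one state-independent
factor $H$.

The Dirac--Coulomb rate is fixed by the density at the origin of the upper
component of the $s_{1/2}$ wave and the lower component of the $p_{1/2}$ wave.
Both diverge as $\varrho^{2\eta-2}$ at small radius $\varrho$, where
$\eta=\sqrt{1-\alpha^2}$. The divergence is the same for all states, so the
choice of $\varrho$ only changes $H$. For continuum states, the choice
$\varrho=e^{-\gamma_E}/\mu$ gives the $\overline{\rm MS}$ Fermi function
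$\tilde F$ of \cite{Hill}, up to $O(\alpha^4)$. With the same choice and
$\mu=m$, the density of the $n$th shell is
$(\alpha^3m^3/\pi n^3)(1+\alpha^2D_n)$, where (Appendix B)
\begin{equation}\label{Dn}
D_n=\frac{11}{4}+\ln\frac{n}{2\alpha}-\sum_{k=1}^n\frac1k
+\frac2n-\frac{5}{2n^2}.
\end{equation}
Of this, $(1-n^{-2})/4$ belongs to the $np_{1/2}$ state.

We can now read off $H$ from the continuum at $\alpha\ll v\ll1$. There it is
the virtual correction to the spectrum divided by $\tilde F$, in the limit
$v\to0$. The limit is taken in Appendix A. At $\mu=m$,
\begin{equation}\label{H}
H=1-\frac{2\alpha}{\pi}+c_2\alpha^2,\qquad
c_2=\frac32\ln2-\frac{83}{24}
+\frac{1}{\pi^2}\Big(\frac{1559}{384}+\frac74\,\zeta(3)\Big)=-1.7941 .
\end{equation}
The one-loop term is equivalent to that of \cite{Ivanov}. Being independent
of spin, $H$ cancels in the two-body hyperfine probabilities.

\section{Radiative bound-state $\beta^-$--decay}

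We treat $n\to{\rm H}(ns)+\tilde\nu_e+\gamma$ at leading order. Let the photon
have energy $\omega=xQ$ and transverse polarisation $\vec\epsilon$. Let
$\vec u$ and $\vec w$ be the unit vectors {\it opposite} to the antineutrino
and photon momenta, and put $c=\vec u\cdot\vec w$.

A static proton does not radiate transverse photons. For an electron at rest
the convection current vanishes as well. Up to a phase, the only change in
the amplitude is
$\bar u_e\to e\,\bar u_e(\epsilon^*\!\cdot\gamma)(k\cdot\gamma)/2m\omega$.
The $V-A$ vertex leaves a spinor of definite chirality to the right of these
matrices. In two-component form the non-radiative amplitude is thus multiplied
on the electron side by
\begin{equation}\label{flip}
\frac em\,(\vec\sigma\cdot\vec\epsilon^{\,*})\,\Pi_{\vec w},\qquad
\Pi_{\vec w}=\frac{1+\vec\sigma\cdot\vec w}{2}.
\end{equation}
This operator selects the electron spin along $\vec w$ and reverses it. Only
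photons of helicity $-1$ are emitted. For any spin operator $X$,
\begin{equation}
\sum_\epsilon(\vec\sigma\cdot\vec\epsilon^{\,*})\,\Pi_{\vec w}X\Pi_{\vec w}\,
(\vec\sigma\cdot\vec\epsilon\,)
=2\,\Pi_{-\vec w}\,\langle\vec w|X|\vec w\rangle .
\end{equation}

Let the neutron spin point along $\vec\xi$. Before the emission the spin state
of the pair is
$(1-g\,\vec\sigma\cdot\vec\tau)|\vec u\rangle|\vec\xi\rangle
=(1+g)|\vec u\rangle|\vec\xi\rangle-2g|\vec\xi\rangle|\vec u\rangle$.
Projecting the electron on $|\vec w\rangle$ leaves the proton density matrix
\begin{equation}
(1+g)^2\,\frac{1+c}{2}\,\Pi_{\vec\xi}
+4g^2\,\frac{1+\vec\xi\cdot\vec w}{2}\,\Pi_{\vec u}
-2g(1+g)\big(\Pi_{\vec\xi}\Pi_{\vec w}\Pi_{\vec u}+{\rm h.c.}\big)
\equiv\frac{1+3g^2}{4}\,{\cal K},
\end{equation}
where the projectors now act on the proton. Multiplying out the Pauli matrices
gives
\begin{equation}\label{K}
{\cal K}=1+ac-\vec\tau\cdot(A\vec u+B\vec w)-\vec\xi\cdot(A\vec w+B\vec u)
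+a(1+c)\,\vec\xi\cdot\vec\tau-A(\vec\xi\cdot\vec w)(\vec\tau\cdot\vec u)
+B(\vec\xi\cdot\vec u)(\vec\tau\cdot\vec w).
\end{equation}
This is linear in $\vec\xi$, so it also holds for partial polarisation.

We include the photon phase space $d^3k/(2\pi)^32\omega$ and the factor
$(1-x)^2$ from the antineutrino phase space. Normalised to the two-body rate
into the same $ns$--state, the spin density matrix of hydrogen is
\begin{equation}\label{rho}
d\rho_\gamma=12\kappa\,x(1-x)^2dx\,\frac{d\Omega_u}{4\pi}\frac{d\Omega_w}{4\pi}\,
\frac{(1-\vec\sigma\cdot\vec w)\,{\cal K}}{4},\qquad
\kappa=\frac{\alpha Q^2}{12\pi m^2}=4.533\times10^{-4}.
\end{equation}
Its trace has the Morrison--Schiff spectrum \cite{Capture} and integrates to
$\kappa$. As a check, $\kappa$ is also the real-photon term of the
order-$\alpha$ continuum correction at $E_e=m$ (Appendix A). Coulomb
corrections to the intermediate electron are of relative order
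$\alpha\sqrt{m/\omega}$. Since the spectrum vanishes linearly at $\omega=0$,
they change the integrals at relative order $\alpha$ at most.

An experiment observes the atom, whose momentum is
\begin{equation}
yQ\,\vec e_z=Q\,[(1-x)\vec u+x\vec w\,],\qquad 0\le y\le1 .
\end{equation}
The two-body line is at $y=1$. Put $x=(1+yt)/2$ with $-1\le t\le1$. Then
\begin{equation}\label{kin}
u_z=\frac{y-t}{1-yt},\qquad w_z=\frac{y+t}{1+yt},\qquad
c=1-\frac{2(1-y^2)}{1-y^2t^2}.
\end{equation}
At fixed $x$ we have $dc=y\,dy/x(1-x)$, so
\begin{equation}
12\,x(1-x)^2dx\,\frac{dc}{2}=3y^2dy\,\frac{(1-yt)\,dt}{2}.
\end{equation}
The remaining angles are the direction $\Omega$ of the atom and the azimuth of
the decay plane about it. The azimuthal average replaces $\vec\xi$ by
$\xi_z\vec e_z$ in the populations. For the state with $\sigma_z=s_e$ and
$\tau_z=s_p$ we obtain
\begin{eqnarray}\label{pop}
4\pi\frac{d^2W^\gamma_{s_es_p}}{dy\,d\Omega}&=&\frac{3\kappa y^2}{4}
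\Big\langle(1-s_ew_z)\Big\{1+ac-s_p(Au_z+Bw_z)\nonumber\\
&&+\,\xi_z\big[-Aw_z-Bu_z+s_p\,a(1+c)+s_p(B-A)u_zw_z\big]\Big\}\Big\rangle_y ,
\end{eqnarray}
where $\langle X\rangle_y=\frac12\int_{-1}^1(1-yt)X\,dt$. Table II lists every
average that occurs. They are derived in Appendix C.

{\renewcommand{\arraystretch}{1.4}
\begin{table}[h]
\begin{tabular}{|c|c|c|}
\hline
$X$ & $\langle X\rangle_y$ & $3\int_0^1y^2\langle X\rangle_y\,dy$\\ \hline
$1$ & $1$ & $1$\\
$u_z$ & $y$ & $3/4$\\
$w_z$ & $(2-y^2-2h)/y$ & $13/4-4\ln2$\\
$c$ & $1-2h$ & $0$\\
$c\,w_z$ & $(4-3y^2-4h)/y$ & $23/4-8\ln2$\\
$u_zw_z$ & $[1-(1+y^2)h]/y^2$ & $4-3\pi^2/8$\\
$w_z^2$ & $[5-4y^2-(5-y^2)h]/y^2$ & $19-15\pi^2/8$\\
$u_zw_z^2$ & $[3-y^2-y^4-(3+y^2)h]/y^3$ & $16\ln2-43/4$\\ \hline
\end{tabular}
\caption{Averages in Eq.~(\ref{pop}), with $h=(1-y^2)\,{\rm artanh}(y)/y$.}
\end{table}}

For unpolarised neutrons the radiative populations of the states
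$1,2,3,4$ are $\kappa$ times $0.1184$, $0.1554$, $0.1538$ and $0.5724$. Adding
the two-body populations and dividing by $1+\kappa$ gives the last column of
Table I.

\section{Bound-state $\beta^-$--decay rate and branching ratio}

Combining Secs.~III--V, the photon-inclusive rate into the $n$th shell is
\begin{equation}\label{rate}
\lambda_b^{(n)}=G_F^2|V_{ud}|^2C^2(m)\,N\,
\frac{(\alpha m_r)^3Q_n^2}{\pi^2n^3}\Big(1-\frac{Q}{m_n}\Big)
\Big[1-\frac{2\alpha}{\pi}+\kappa+\alpha^2(c_2+D_n)\Big].
\end{equation}
Euler's sum $\sum_nn^{-3}\sum_{k\le n}k^{-1}=\pi^4/72$ gives the mean of $D_n$
with weight $n^{-3}$:
\begin{equation}
\bar D=\frac{11}{4}-\ln2\alpha
+\frac{2\zeta(4)-\frac52\zeta(5)-\zeta'(3)-\pi^4/72}{\zeta(3)}=5.6606 .
\end{equation}
In the ratio to Eq.~(\ref{cont}), $G_F$, $V_{ud}$ and $C$ cancel:
\begin{equation}\label{R}
R_{b/c}=\frac{2\pi\zeta(3)\alpha^3Q^2}{m^2f(m)}\,
\Big(\frac{m_r}{m}\Big)^3\Big(1-\frac{Q}{m_n}\Big)\frac{N}{1+3g^2}
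\Big[1-\frac{2\alpha}{\pi}+\kappa
+\alpha^2\Big(c_2+\bar D+\frac mQ\frac{\zeta(5)}{\zeta(3)}\Big)\Big].
\end{equation}
The first fraction equals $4.10383\times10^{-6}$. The other factors are listed
in Table III, and their product is $0.992359$.

\begin{table}[h]
\begin{tabular}{|l|r|}
\hline
contribution & relative size, $10^{-3}$\\ \hline
reduced mass & $-1.632$\\
two-body phase space & $-0.832$\\
recoil and weak magnetism in the amplitude & $-1.239$\\
one-loop virtual correction & $-4.646$\\
real photon & $+0.453$\\
Dirac wave functions & $+0.301$\\
two-loop coefficient $c_2$ & $-0.096$\\
binding energy & $+0.030$\\ \hline
\end{tabular}
\caption{Corrections in Eq.~(\ref{R}).}
\end{table}

We estimate the omitted terms by power counting. The largest are the
radiative-recoil terms,
$(\alpha/\pi)(\mu_VQ/M)\ln(M/m)\approx7\times10^{-5}$. Next come the finite
nucleon size, $\alpha Qr_p\approx2\times10^{-5}$, and the pion pole,
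$mQ/m_\pi^2\approx2\times10^{-5}$. The third-order terms are of size
$(\alpha^3/\pi)\ln^2\alpha^2\approx1\times10^{-5}$, and corrections to the
radiative channel are of size $\alpha\kappa\approx3\times10^{-6}$. The error
of $g$ contributes about $10^{-6}$. We assign a total relative error of
$10^{-4}$ and obtain
\begin{equation}\label{Rnum}
R_{b/c}=4.0725(4)\times10^{-6}.
\end{equation}
Direct production of the metastable $2s$--state accounts for the fraction
$0.10399$ of this, that is, $4.2350(4)\times10^{-7}$.

Eq.~(\ref{Rnum}) is about $4\,\%$ above the values quoted in
\cite{Faber,Ivanov}. Most of the difference has a simple origin. The large
short-distance correction is common to both decay modes, but in \cite{Faber}
it is applied only to the continuum. Eq.~(14) of the preprint \cite{Ivanov}
does apply it to both. With the inputs stated there, however, that formula
gives $4.078\times10^{-6}$ rather than the quoted $3.905\times10^{-6}$. The
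terms that are new here are of order $10^{-3}$ and $10^{-4}$, and they are
needed to reach the precision of Eq.~(\ref{Rnum}).

\section{Angular distributions and scalar and tensor couplings}

By Table I, the two-body amplitudes for $(F,M_F)=(0,0)$, $(1,0)$ and $(1,1)$
are $(1+g+2g')/\sqrt2$, $(1+g-2g')/\sqrt2$ and $1-g$. In the radiative channel
we use the singlet projector $(1-\vec\sigma\cdot\vec\tau)/4$. Eq.~(\ref{K})
and the identity $a-A=1-B$ give
\begin{equation}
{\rm Tr}\,\Big[\frac{1-\vec\sigma\cdot\vec\tau}{4}\,
\frac{(1-\vec\sigma\cdot\vec w)\,{\cal K}}{4}\Big]
=\frac{1-B}{4}\,(1+c)(1+\vec\xi\cdot\vec w).
\end{equation}
Since $(1-B)/4=0.003$, radiative decays almost always produce $F=1$, whereas
two-body decays almost always produce $F=0$. With Table II, the angular
distributions normalised to the total bound-state rate are
\begin{eqnarray}
4\pi(1+\kappa)\frac{dR_{F=0}}{d\Omega}&=&
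\frac{(1+g+2g')^2}{4N}\,(1-\xi_z)+\kappa S,\nonumber\\
4\pi(1+\kappa)\frac{dR_{F=1}}{d\Omega}&=&
\frac{(1-g)^2}{2N}\,(1+\xi_z)+\frac{(1+g-2g')^2}{4N}\,(1-\xi_z)\nonumber\\
&&+\,\kappa\Big[1-S-\xi_z\Big(\big(\tfrac{13}{4}-4\ln2\big)A
+\tfrac34B\Big)\Big],
\end{eqnarray}
where $S=\frac14(1-B)[1+(9-12\ln2)\xi_z]$. For $r=\kappa=0$ they reduce to the
distributions of \cite{Song,Faber}, up to normalisation. At $g=1.2754$,
\begin{equation}
4\pi\frac{dR_{F=1}}{d\Omega}=0.01007\,(1+0.296\,\xi_z)\qquad
\mbox{in place of}\qquad0.00967\,(1+\xi_z/3).
\end{equation}
The error of $g$ shifts both prefactors together by $\pm0.00008$.

Scalar and tensor couplings replace $1\to1+g_S$ and $g\to g+g_T$ in the
leading-order two-body amplitudes \cite{Faber}. Their vertices have the
opposite electron chirality. In Eq.~(\ref{flip}) they therefore come with
$\Pi_{-\vec w}$ and produce photons of helicity $+1$, so they do not interfere
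with $V-A$ in the radiative channel.

The leading-order probabilities depend on $g_T-g\,g_S$ \cite{Ivanov}, with
$\partial R_{F=1}/\partial(g_T-g\,g_S)=0.058$. An analysis of $R_{F=1}$ with
the leading-order formula would thus find a spurious coupling
$g_T-g\,g_S\approx7\times10^{-3}$. If only the two-body line were selected,
recoil alone would give $-1\times10^{-3}$. A cleaner observable is the ratio on
the line,
\begin{equation}
\frac{W_3}{W_1}=\Big(\frac{g+g_T-1-g_S}{g+g_T+1+g_S}\Big)^2 .
\end{equation}
By Secs.~III and IV its Standard Model value has no correction of order $1/M$,
$\alpha$ or $\alpha^2$.

\section{Population of the forbidden spin state}

In the two-body decay $M_F$ exceeds the neutron spin projection by $1/2$. This
excludes $M_F=-1$ to all orders, but the argument fails once a photon is
emitted. Setting $s_e=s_p=-1$ in Eq.~(\ref{pop}) and integrating, we find
\begin{eqnarray}\label{W4}
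W_4&=&\frac{\alpha Q^2}{48\pi m^2}\Big[\frac{17}{4}-4\ln2
+a\Big(\frac{23}{4}-8\ln2\Big)+A\Big(\frac{19}{4}-\frac{3\pi^2}{8}\Big)
+B\Big(\frac{89}{4}-4\ln2-\frac{15\pi^2}{8}\Big)\Big]\nonumber\\
&=&2.59(3)\times10^{-4}.
\end{eqnarray}
The error allows for corrections of relative order $\alpha$ and $\mu_VQ/M$.
The result is the same for every $ns$--state. Its angular distribution is
proportional to $1-0.632\,\xi_z$.

One may try to remove this background by accepting only atoms with
$1-\delta<y\le1$. At $y=1$, however, Eq.~(\ref{kin}) gives $u_z=w_z=c=1$, and
Eq.~(\ref{pop}) does not vanish. Since $h=O(\delta\ln\delta)$ in the window,
\begin{equation}\label{window}
4\pi\frac{dW_4(\delta)}{d\Omega}=3\kappa\,\delta\,
\Big[\frac{(1+g)^2}{1+3g^2}\,(1-\xi_z)+O(\delta\ln\delta)\Big].
\end{equation}
These events contain a hard photon parallel to the antineutrino. The pair is
massless and has total helicity $-1+\frac12=-\frac12$. It therefore carries the
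same momentum and angular momentum as an antineutrino of the wrong helicity.

In a left--right symmetric model with squared mass ratio $\eta_R$ and mixing
angle $\zeta_R$, the signal is \cite{Dubbers}
\begin{equation}
W_4^R=\frac{[(g-1)\eta_R+(g+1)\zeta_R]^2}{2(1+3g^2)}.
\end{equation}
It requires a neutron with spin $\downarrow$, so it too is proportional to
$1-\xi_z$. Neutron polarisation thus cannot separate it from
Eq.~(\ref{window}). For small $\delta$ the Standard Model imitates a mixing
angle
\begin{equation}
\zeta_R^2=6\kappa\,\delta=\frac{\alpha Q^2}{2\pi m^2}\,\delta .
\end{equation}

The atoms move at $2.5\times10^5\,{\rm m/s}$, so thermal neutron motion
broadens the line by about $1\,\%$. For $\delta=10^{-2}$ the background is
$W_4\approx1\times10^{-5}$. This corresponds to $\zeta_R\approx5\times10^{-3}$
or to $\eta_R\approx0.04$. Without a momentum window, Eq.~(\ref{W4})
corresponds to $\zeta_R=0.024$ or to $\eta_R=0.20$.

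\section{Conclusive discussion}

We have obtained the bound-state decay rate of the neutron with first-order
recoil, one real photon and virtual corrections through order $\alpha^2$. The
branching ratio is $4.0725(4)\times10^{-6}$. It does not depend on $V_{ud}$ or
on the short-distance coefficient $C$, and it depends only weakly on $g_A$.

The real photon matters more for the spin observables than for the rate,
because it fills states that are rare or absent in the two-body decay. A
non-zero population of $M_F=-1$ is therefore not by itself evidence for
right-handed currents. A search must subtract Eq.~(\ref{pop}), folded with its
acceptance, or veto the photon. Near the two-body line this photon moves
opposite to the atom. Its spectrum there is proportional to $1-\omega/Q$, with
mean energy $Q/3=261\,{\rm keV}$.

We have not calculated the radiative-recoil terms of the bound-state rate or
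the order-$\alpha$ corrections to the radiative channel. The errors assigned
to them are estimates, not bounds. All populations refer to the atom as
produced. Later optical cascades are a separate background
\cite{Schott,Dubbers}, and suppressing them does not remove Eq.~(\ref{W4}).

\section*{Appendix A: Threshold limit of the continuum corrections}
\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}

At $\mu=m$ the $\overline{\rm MS}$ coupling equals $\alpha$ up to
$O(\alpha^3)$. The static electron spectrum is the tree-level spectrum times
\cite{Cao,Crosas}
\begin{equation}
\tilde F\,\big[1+\alpha g^{(1)}-\alpha^2K_Z+\alpha^2h^{(2)}\big].
\end{equation}
Here $K_Z$ is the function that multiplies the nuclear charge, and $h^{(2)}$ is
the charge-independent remainder.

At $v=0$, Eq.~(2.31) of \cite{Crosas} gives
$\alpha g^{(1)}=-2\alpha/\pi+\alpha Q^2/12\pi m^2$. The second term is the
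hard-photon contribution $\kappa$. The soft-photon current vanishes at $v=0$.
The virtual part of $h^{(2)}$ is then given by Eq.~(3.8) of \cite{Crosas},
\begin{equation}\label{h2}
h^{(2)}_{\rm virt}=\frac{1}{16\pi^2}\Big[\frac{1559}{24}
+\pi^2\Big(\frac{56}{3}-40\ln2\Big)+28\,\zeta(3)\Big]=0.0583 .
\end{equation}
It agrees with the square of the zero-recoil amplitude in Eq.~(19) of
\cite{Cao}.

The function $K_Z$ is purely virtual. Put
$\varepsilon=E_e/m=\cosh\varphi$ and $s=\sinh\varphi$. Using
$2s/(1-e^{-\varphi})=1+e^\varphi$, Eq.~(30) of \cite{Cao} at $\mu=m$ reads
\begin{eqnarray}
K_Z&=&\Big(\frac{\varepsilon^2}{s^2}
-\frac{4\varepsilon^2+1}{4\varepsilon s}\Big)\varphi^2
+\Big(\frac{7\varepsilon^2-5}{2s^2}
-\frac{13\varepsilon^2-3}{6\varepsilon s}\Big)\varphi
+\frac{\varepsilon^2+1}{s^2}\ln(1+e^\varphi)\nonumber\\
&&-\,\frac{2(2\varepsilon^2-1)}{s^2}\ln2\varepsilon
-\frac{4\varepsilon^2+1}{\varepsilon s}\,{\rm Li}_2(-e^{-\varphi})
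+\frac{2\varepsilon}{s}\,{\rm Li}_2(-e^{-2\varphi})\nonumber\\
&&+\,\frac{275\varepsilon^3+460\varepsilon^2+159\varepsilon-24}
{36\varepsilon(\varepsilon+1)^2}
-\frac{(2\pi^2+48)\varepsilon^2-24+\pi^2}{12\varepsilon s}.
\end{eqnarray}
For small $\varphi$ we use $s^{-2}=\varphi^{-2}-\frac13+\ldots$,
$\ln(1+e^\varphi)=\ln2+\varphi/2+\varphi^2/8+\ldots$ and
${\rm Li}_2(-e^{-\varphi})=-\pi^2/12+\varphi\ln2+\ldots$. Up to $O(\varphi)$
the eight terms are, in order,
\begin{eqnarray}
&&1,\qquad\frac1\varphi-\frac53,\qquad
\frac{2\ln2}{\varphi^2}+\frac1\varphi+\frac14+\frac{\ln2}{3},\qquad
-\frac{2\ln2}{\varphi^2}-1-\frac{10\ln2}{3},\nonumber\\
&&\frac{5\pi^2}{12\varphi}-5\ln2,\qquad
-\frac{\pi^2}{6\varphi}+4\ln2,\qquad\frac{145}{24},\qquad
-\frac{\pi^2+8}{4\varphi}.
\end{eqnarray}
All poles cancel and no $\ln\varphi$ appears, as the argument of Sec.~IV
requires. The sum is
\begin{equation}
K_Z(0)=\frac{37}{8}-4\ln2 .
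\end{equation}
Expanding the differently organised Eq.~(3.2) of \cite{Crosas} gives the same
value. Finally, $c_2=h^{(2)}_{\rm virt}-K_Z(0)$, which is Eq.~(\ref{H}).

\section*{Appendix B: Dirac densities at the origin}
\renewcommand{\theequation}{B-\arabic{equation}}
\setcounter{equation}{0}

Let $\varkappa=-1$ for $ns_{1/2}$ and $\varkappa=+1$ for $np_{1/2}$. Put
$\nu=[n^2-2(n-1)(1-\eta)]^{1/2}$ and $\varepsilon_n=(n-1+\eta)/\nu$. At small
radius the squares of the upper $(+)$ and lower $(-)$ radial functions are
\cite{BLP}
\begin{equation}
G_\pm^2=\Big(\frac{2\alpha m}{\nu}\Big)^3
\frac{(1\pm\varepsilon_n)\,\Gamma(2\eta+n)\,[\nu-\varkappa\mp(n-1)]^2}
{4\nu(\nu-\varkappa)\,(n-1)!\,\Gamma(2\eta+1)^2}
\Big(\frac{2\alpha m\varrho}{\nu}\Big)^{2\eta-2}.
\end{equation}
For $ns_{1/2}$ the leading term of $G_+^2/4\pi$ is $\alpha^3m^3/\pi n^3$. We
expand the factors $1+\varepsilon_n$, $\Gamma(2\eta+n)$,
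$\Gamma(2\eta+1)^{-2}$, $\nu^{-4}$, $(\nu+1)^{-1}$, $(\nu+2-n)^2$ and the last
power, in this order. The relative correction is $\alpha^2$ times
\begin{equation}
-\frac{1}{4n^2}-\psi(n+2)+2\psi(3)+\frac{2(n-1)}{n^2}+\frac{n-1}{2n(n+1)}
-\frac{n-1}{2n}-\ln\frac{2\alpha m\varrho}{n},
\end{equation}
where $\psi$ is the digamma function. At $\varrho=e^{-\gamma_E}/m$ this equals
\begin{equation}
\frac52+\ln\frac{n}{2\alpha}-\sum_{k=1}^n\frac1k+\frac2n-\frac{9}{4n^2}.
\end{equation}
Its dependence on $n$ agrees with that known from the finite-size shift of
atomic levels \cite{Friar}. For $np_{1/2}$, the density $G_-^2/4\pi$ is
$\alpha^2(1-n^{-2})/4$ times $\alpha^3m^3/\pi n^3$. The sum of the two is
Eq.~(\ref{Dn}).

To check the normalisation against the continuum, we expand the Fermi function
of \cite{Hill} in $1-\eta$ at fixed $\alpha/v$:
\begin{equation}
\tilde F=\frac{2\pi\alpha/v}{1-e^{-2\pi\alpha/v}}
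\Big[1+\alpha^2\Big(\frac{11}{4}-\gamma_E
-{\rm Re}\,\psi\big(1+i\alpha/v\big)-\ln\frac{2p_e}{\mu}\Big)\Big].
\end{equation}
For $v\to0$ and $\mu=m$ the coefficient of $\alpha^2$ tends to
$\frac{11}{4}-\gamma_E-\ln2\alpha$. This is $\lim_{n\to\infty}D_n$, so the
Rydberg series joins the continuum as it must.

\section*{Appendix C: Recoil averages}
\renewcommand{\theequation}{C-\arabic{equation}}
\setcounter{equation}{0}

Put $d=1+yt$ and $q=1-y^2$, so that the weight in $\langle X\rangle_y$ is
$2-d$. By Eq.~(\ref{kin}),
\begin{equation}
w_z=\frac{1-q/d}{y},\qquad(2-d)\,u_z=\frac{1+y^2-d}{y},\qquad
(2-d)\,c=2-d-\frac{2q}{d}.
\end{equation}
Each integrand in Table II is thus a linear combination of $d$, $1$, $d^{-1}$
and $d^{-2}$. The unweighted means of these over $t$ are $1$, $1$, $h/q$ and
$1/q$, which gives the second column of the Table.

The third column follows from
\begin{equation}
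\int_0^1h\,dy=\frac{\pi^2}{8}-\frac12,\quad
\int_0^1yh\,dy=\frac23\ln2-\frac16,\quad
\int_0^1y^2h\,dy=\frac16,\quad
\int_0^1\frac{1-h}{y}\,dy=2\ln2-1 .
\end{equation}
These are obtained by integrating the series
$h=1-2\sum_{k\ge1}y^{2k}/(4k^2-1)$ term by term.

\end{document}
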